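\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\KL}{\mathsf D_{\mathrm{KL}}}
\newcommand{\sT}{\mathsf T}
\newcommand{\sK}{\mathsf K}
\newcommand{\sI}{\mathsf I}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\F}{\mathrm F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\law}{law}

\begin{document}

\title[Testing Correlation of Point Clouds up to Isometry]{Sharp Thresholds for Testing Correlation between Unlabelled Point Clouds up to Isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given two clouds of $n$ Gaussian points in $\RR^d$, we test whether they are independent or become $\rho$-correlated after an unknown relabelling and an unknown rotation. This is the detection version of Procrustes matching, also known as geometric graph matching. Recovery of the labels has received much attention, but the threshold for detection appears to have remained open. This work determines it, with the exact constant, for every sequence $d\to\infty$. The threshold is (i) $\rho^2d=2\log d$ for $d\le n^{1/3}$, (ii) an explicit curve rising to $\rho^2d=2\log n$ for $n^{1/3}\le d\le n^{1/2}$, and (iii) an explicit crossover to $\rho^4=4\log n/n$ in higher dimensions. Above it, a test that sees only the two distance matrices has vanishing error. Below it, no test is asymptotically better than guessing. The form of the likelihood ratio resembles the linearization through an auxiliary matrix that underlies the statistical theory of the Gromov-Wasserstein distance.
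\end{abstract}

\maketitle

\section{Introduction}

Shapes, word embeddings, and latent positions of networks are recorded in arbitrary coordinates and in arbitrary order. Before aligning two such datasets, one would like to know whether there is anything to align. In the standard Gaussian model, one observes $X_1,\dots,X_n,Y_1,\dots,Y_n\in\RR^d$ and tests
\begin{equation}\label{eq:model}
\begin{aligned}
H_0&:\ \text{all $2n$ points are independent with law }N(0,I_d),\\
H_1&:\ Y_{\pi(i)}=\rho\, QX_i+\sqrt{1-\rho^2}\,Z_i,\quad i=1,\dots,n.
\end{aligned}
\end{equation}
Under $H_1$, the $X_i$ and $Z_i$ have law $N(0,I_d)$, the permutation $\pi$ is uniform, the matrix $Q$ is Haar distributed on $O(d)$, and all of these are independent. The alternative is the Procrustes matching model \cite{WWXY22,EGMM24,NSX26}. Observing it is equivalent to observing two unlabelled graphs weighted by inner products.

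The difficulty is that eliminating $Q$ leaves a nonlinear function of the matching. The same obstacle arises for the quadratic Gromov-Wasserstein (GW) distance \cite{Mem11}. There it is removed by the variational form of \cite{ZGMS24}, which for centered measures reads
\begin{equation}\label{eq:GW}
\mathsf D(\mu_0,\mu_1)^2=\mathsf S_1(\mu_0,\mu_1)+\inf_{\mathbf A}\big\{32\|\mathbf A\|_\F^2+\mathsf{OT}_{\mathbf A}(\mu_0,\mu_1)\big\}.
\end{equation}
Here $\mathsf S_1$ depends only on the marginals and $\mathsf{OT}_{\mathbf A}$ is a linear transport problem. Rioux, Goldfeld, and Kato \cite{RGK24} turned \eqref{eq:GW} into a statistical method: hold the auxiliary matrix near an optimizer, and analyze the stability of the linear problem that remains. They obtained limit laws in fixed dimension and a test for isomorphism. A similar structure appears in \eqref{eq:model}, where the dimension grows. Up to a factor that depends on the two clouds separately, the likelihood ratio is
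\begin{equation}\label{eq:soft}
\int_{O(d)}\bigg[\frac1{n!}\sum_\pi\exp\bigg(\frac{\rho}{1-\rho^2}\sum_{i=1}^n\langle QX_i,Y_{\pi(i)}\rangle\bigg)\bigg]dQ .
\end{equation}
This is a softened form of \eqref{eq:GW}, with a linear assignment problem inside and an auxiliary matrix outside. The detection threshold is the point at which the evidence in the inner problem pays for the outer matrix.

\subsection{Contributions}
Theorem~\ref{thm:main} identifies a critical correlation $\rho_*$ for every sequence $d\to\infty$. The total variation distance between the hypotheses tends to $1$ if $\rho^2\ge(1+\varepsilon)\rho_*^2$, and to $0$ if $\rho^2\le(1-\varepsilon)\rho_*^2$. To first order, the critical value is as follows.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{l|l}
\text{dimension}&\rho_*^2\\\hline
1\ll d\le n^{1/3}&2\log d\,/\,d\\
n^{1/3}\le d\le n^{1/2}&\frac2d\big(\sqrt{2\log(n/d)}-\sqrt{\log(n/d^2)}\big)^2\\
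n^{1/2}\le d\ll\sqrt{n\log n}&2\log n\,/\,d\\
d\asymp\sqrt{n\log n}&\frac dn\,J^{-1}(n\log n/d^2),\ \text{with $J$ as in \eqref{eq:J}}\\
d\gg\sqrt{n\log n}&2\sqrt{\log n/n}
\end{array}
\]
The positive result needs only the pairwise distances within each cloud, which is the information available to the GW distance. The negative result holds even when the coordinates are given.

In low dimensions, we freeze $Q$ in a ball of fixed radius, at a cost of order $d^2$. The remaining linear problem carries an explicit amount of evidence, and a truncated second moment argument shows that this accounting is tight. For $d\le n^{1/3}$ the threshold does not depend on $n$. For $d\le n^{1/2-\eta}$ with $\eta>0$ fixed, it lies strictly below the level needed to recover the labels.

In high dimensions, the cheaper option is to freeze the matching, at a cost of $\log n!$. We compute the evidence carried by the labelled data. When $d\gg\sqrt{n\log n}$, this is done by replacing $Q$ with a Gaussian matrix, that is, by giving the auxiliary matrix a quadratic price as in \eqref{eq:GW}.

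\subsection{Literature Review}
When $Q$ is known, \eqref{eq:model} is the Gaussian broken sample problem \cite{BH05}. For $d\to\infty$, the error of the best test then vanishes precisely when $\rho^2d\to\infty$ \cite{KN22,EH23,JWX25}. For unknown $Q$, Li \cite{Li25} studied tests given by low-degree polynomials: tests of constant degree succeed as $\rho\to1$ and fail as $\rho\to0$. The recent preprint \cite{GWX26} concerns the detection of hidden linear dependencies in broken samples; we have not compared its statements with ours in detail. For two Gaussian Wigner matrices with edge correlation $r$, Wu, Xu, and Yu \cite{WXY23} proved that the detection threshold is $r^2=4\log n/n$. Inner products in \eqref{eq:model} have correlation $r=\rho^2$, so the last row of the table extends their value to Wishart matrices of rank as low as $d\gg\sqrt{n\log n}$.

More is known about recovering $\pi$. Wang, Wu, Xu, and Yolou \cite{WWXY22} found the thresholds for $d=o(\log n)$, and \cite{EGMM24} treated higher dimensions with $\rho\to1$. Niu, Schramm, and Xu \cite{NSX26} showed that exact recovery is possible once $\rho^2\gtrsim\max\{\log n/d,\sqrt{\log n/n}\}$, and gave an efficient algorithm at constant correlation. See \cite{HJLL26} for random geometric graphs. To our knowledge, even the order of the detection threshold had not been determined for $d=n^{o(1)}$.

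Several of our tools are borrowed. The expansion of the second moment over cycles is used in \cite{EH23,JWX25,WXY23}. Truncation over subsets follows \cite{BI13,WXY23}. Reverse hypercontractivity as a way to strengthen divergence bounds is due to \cite{LHV20}. The shrinkage formula behind $J$ is known from matrix denoising \cite{TEK22,PBM23,PM24}, and we include a short proof of the case we need. No theorem of \cite{RGK24} is used.

\section{Background and Preliminary Results}

\subsection{Notation}
The matrices $X,Y$ have rows $X_i,Y_i$, and $X^\circ,Y^\circ$ are their centered versions. We write $dQ$ for Haar probability measure on $O(d)$, $I(\cdot\,;\cdot)$ for mutual information, and $\mathsf W_2$ for the quadratic Wasserstein distance. Logarithms are natural, and $C$ is a positive constant that may change from line to line. For $\rho\in(0,1)$, set
\[
\sigma^2=1-\rho^2,\qquad\gamma=\rho^2/\sigma^2,\qquad\tau=-\log\sigma^2,\qquad\lambda=d\rho^2/2 .
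\]

\subsection{Likelihood Ratios}
Let $P_0$ and $P_1$ be the laws of $(X,Y)$ under $H_0$ and $H_1$. Let $P_{\pi,Q}$ be the law under $H_1$ given $(\pi,Q)$. The likelihood ratio of one matched pair is
\[
\ell_Q(x,y)=\sigma^{-d}\exp\Big(\frac{\|y\|^2}2-\frac{\|y-\rho Qx\|^2}{2\sigma^2}\Big).
\]
Under $P_{\id,Q}$, the variable $\log\ell_Q(X_1,Y_1)$ has the law of $d\tau/2+\rho\langle U,V\rangle$, with $U,V$ independent $N(0,I_d)$. Hence, for $t\in[0,1]$,
\begin{equation}\label{eq:psi}
\psi(t)\coloneqq\log\EE_0\big[\ell_Q(X_1,Y_1)^{1+t}\big]=\frac d2\big(t\tau-\log(1-t^2\rho^2)\big).
\end{equation}
For $S\subset[n]$, define
\[
L_{\pi,Q}=\prod_{i=1}^n\ell_Q(X_i,Y_{\pi(i)}),\qquad L_{S,Q}=\prod_{i\in S}\ell_Q(X_i,Y_i),\qquad L_S=\int L_{S,Q}\,dQ .
\]
Then $L=dP_1/dP_0=\frac1{n!}\sum_\pi\int L_{\pi,Q}\,dQ$. This function is invariant under permuting or rotating either cloud, so it has the same law under every $P_{\pi,Q}$. The likelihood ratio $L^\circ$ of the centered data is also invariant under translations. It is therefore a function of the two unlabelled distance matrices.

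Let $\sT(\rho)$ be the total variation distance between $P_1$ and $P_0$, and let $\sK(\rho)=\KL(P_1\|P_0)$. Define $\sT^\circ(\rho)\le\sT(\rho)$ and $\sK^\circ(\rho)$ in the same way for the centered data. The smallest possible sum of the two error probabilities is $1-\sT$, or $1-\sT^\circ$ for tests based on distances. Both $\sT$ and $\sT^\circ$ are nondecreasing in $\rho$, since one can add noise to $Y$. Finally,
\begin{equation}\label{eq:Im}
\sI_m(\rho)\coloneqq\EE_{\id,I}\big[\log L_{[m]}\big]=\frac{md\tau}2-I\big(Q;Y_{[m]}\mid X_{[m]},\,\pi=\id\big)
\end{equation}
is the divergence from independence of $m$ \emph{labelled} pairs with unknown $Q$.

The next result turns bounds on these divergences into bounds on probabilities, after an arbitrarily small relative change in $\rho$. It is proved in Appendix~\ref{app:smooth}.

\begin{proposition}[From divergence to testing]\label{prop:smooth}
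Let $0<\rho<\rho'<1$ and $c=(1-\rho/\rho')/4$. Then:
\begin{enumerate}
\item $1-\sT^\circ(\rho')\le\exp\big(\tfrac12-\tfrac c2\sK^\circ(\rho)\big)$.
\item At correlation $\rho$, $P_{\id,I}\big(\log L_{[m]}>\sI_m(\rho')+u\big)\le e^{-cu}$ for all $m\le n$ and $u>0$.
\end{enumerate}
\end{proposition}

\subsection{Denoising an Orthogonal Matrix}
For $t>0$, let $\Omega_t$ be the set of real $x$ for which the cubic
\begin{equation}\label{eq:cubic}
\omega^3-x\omega^2+(1-t)\omega+tx=0
\end{equation}
has a root $\omega_t(x)$ with positive imaginary part. Define
\begin{equation}\label{eq:J}
q(t)=\frac1{\pi t}\int_{\Omega_t}\big(2\operatorname{Re}\omega_t(x)-x\big)^2\operatorname{Im}\omega_t(x)\,dx,\qquad J(s)=\frac12\int_0^sq(t)\,dt .
\end{equation}

\begin{proposition}[Orthogonal matrix in Gaussian noise]\label{prop:denoise}
Let $G$ be a $d\times d$ matrix of i.i.d.\ $N(0,1)$ entries, independent of $Q$. As $d\to\infty$, uniformly for bounded $t$,
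\[
d^{-2}\,I\big(Q;\sqrt t\,Q+G/\sqrt d\big)\to t/2-J(t).
\]
The function $J$ is convex and strictly increasing, with $J'\le1/2$. Moreover, $J(t)\sim t^2/4$ as $t\to0$ and $J(t)\sim t/2$ as $t\to\infty$.
\end{proposition}

The proof is given in Appendix~\ref{app:denoise}.

\section{The Detection Threshold}

Set $\rho_*^2=2\lambda_*/d$, where
\[
\lambda_*=\begin{cases}
\log d,&d\le n^{1/3},\\[2pt]
\big(\sqrt{2\log(n/d)}-\sqrt{\log(n/d^2)}\big)^2,&n^{1/3}<d\le n^{1/2},\\[2pt]
\dfrac{d^2}{2n}\,J^{-1}\Big(\dfrac{n\log n}{d^2}\Big),&d>n^{1/2}.
\end{cases}
\]

\begin{theorem}[Sharp detection threshold]\label{thm:main}
Let $n\to\infty$ and $d=d_n\to\infty$, and fix $\varepsilon\in(0,1)$.
\begin{enumerate}
\item If $\rho^2\ge(1+\varepsilon)\rho_*^2$, then $\sT^\circ(\rho)\to1$. That is, a test based on the two unlabelled distance matrices has vanishing type 1 and type 2 errors.
\item If $\rho^2\le(1-\varepsilon)\rho_*^2$, then $\sT(\rho)\to0$. That is, the two errors of any test based on $(X,Y)$ sum to at least $1-o(1)$.
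\end{enumerate}
\end{theorem}

It suffices to prove the theorem along subsequences, so we may impose the following dichotomy.

\begin{assumption}\label{assn}
We have $d\to\infty$, and one of the following holds.
\begin{itemize}
\item[(L)] $d^2/(n\log n)\to0$ and $\log d/\log n\to b\in[0,1/2]$.
\item[(H)] $d^2/(n\log n)\to\kappa\in(0,\infty]$.
\end{itemize}
\end{assumption}

By monotonicity in $\rho$, we may also take $\varepsilon$ small and $\rho^2=(1\pm\varepsilon)\rho_*^2$. Part (2) is then contained in Theorems~\ref{thm:low} and~\ref{thm:high} below. For part (1), those theorems give $\sK^\circ\to\infty$ at squared correlation $(1+\varepsilon/2)\rho_*^2$, and Proposition~\ref{prop:smooth}(1) concludes.

\begin{remark}[Detection without recovery]
Recovering a fraction $1-o(1)$ of the labels requires $d\tau/2\ge(1-o(1))\log n$, even when $Q$ is known \cite{WWXY22}. If $d\le n^{1/2-\eta}$, then $\lambda_*$ is at most a fixed fraction of $\log n$, smaller than one. Detection is thus possible in a range where such recovery is not. If $d=n^{o(1)}$, then $\lambda_*=o(\log n)$.
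\end{remark}

\begin{remark}[Bounded dimension]
The condition $d\to\infty$ cannot be dropped. For fixed $d$, Lemma~\ref{lem:cycles} gives $\EE_0L^2\le\exp\big(\sum_{j\ge1}((1-\rho^{2j})^{-d}-1)/j\big)$. Thus $\sT\to0$ if $\rho\to0$, and $\sT$ stays away from $1$ if $\rho$ does. Conversely, $(\|X^\circ\|_\F^2,\|Y^\circ\|_\F^2)$ is under $H_1$ a sum of $(n-1)d$ i.i.d.\ pairs with correlation $\rho^2$. By the central limit theorem, $\sT^\circ$ stays away from $0$ for fixed $\rho$, and tends to $1$ if $\rho\to1$.
\end{remark}

\section{The Low-Dimensional Regime}

For $0<\lambda\le\log n$, define
\begin{equation}\label{eq:Psi}
\Psi(\lambda)=\min_{0\le t\le1}\big\{\lambda(t+t^2)+(1-t)\log n\big\}
=\begin{cases}2\lambda,&3\lambda\le\log n,\\[2pt]
\log n-\dfrac{(\log n-\lambda)^2}{4\lambda},&3\lambda>\log n.\end{cases}
\end{equation}
Informally, $e^{\Psi(\lambda)}$ is the evidence in the linear problem with $Q$ frozen. For $d\le n^{1/2}$, the value $\lambda_*$ solves $e^{\Psi(\lambda_*)}=d^2$.

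\begin{theorem}[Low dimensions]\label{thm:low}
Assume \textup{(L)} and fix a sufficiently small $\varepsilon>0$.
\begin{enumerate}
\item If $\rho^2=(1+\varepsilon)\rho_*^2$, then $\sK^\circ(\rho)\to\infty$.
\item If $\rho^2=(1-\varepsilon)\rho_*^2$, then $\sT(\rho)\to0$.
\end{enumerate}
\end{theorem}

The proof appears in Appendix~\ref{app:low}. For part (1), we restrict $Q$ to a ball and count, for each $Y_j$, the points $X_i$ that are unusually well aligned with it. The law of this count is stable as $Q$ moves in the ball. For part (2), we compare two candidate matchings that share $k$ pairs. If $k\le\rho^{-4}=d^{2-o(1)}$, averaging over the rotation erases the overlap. If $k$ is larger, the overlap is negligible even with the rotation known.

\begin{remark}[The transition at $d=n^{1/3}$]
When $3\lambda<\log n$, the most informative pairs have $\ell_Q\approx e^{3\lambda}$, and the evidence is spread over many of them. When $3\lambda>\log n$, it comes from the few true pairs with $\ell_Q\approx n$. A similar change of mechanism shapes the detection boundary for sparse mixtures \cite{DJ04}.
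\end{remark}

\section{The High-Dimensional Regime}

Under (H), the threshold is governed by the labelled problem.

\begin{proposition}[Evidence in labelled data]\label{prop:labelled}
Assume \textup{(H)} and $\rho\asymp\rho_*$. Then, uniformly in $m\le n$,
\[
\sI_m(\rho)=d^2J(m\rho^2/d)+o(n\log n).
\]
\end{proposition}

For $\kappa<\infty$, this follows from Proposition~\ref{prop:denoise}. For $\kappa=\infty$, the two terms in \eqref{eq:Im} cancel to leading order and a finer comparison is needed; see Appendix~\ref{app:labelled}.

\begin{theorem}[High dimensions]\label{thm:high}
Assume \textup{(H)} and fix $\varepsilon\in(0,1)$.
\begin{enumerate}
\item If $\rho^2=(1+\varepsilon)\rho_*^2$, then $\sK^\circ(\rho)\ge(\varepsilon-o(1))\,n\log n$.
\item If $\rho^2=(1-\varepsilon)\rho_*^2$, then $\sT(\rho)\to0$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:high}. Convexity of $J$ ensures that no subset of the pairs becomes detectable before the full set does.

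\section{Concluding Remarks}

We determined the detection threshold for correlated Gaussian point clouds observed up to relabelling and isometry, in all growing dimensions. As in the GW variational form, the analysis separates an auxiliary matrix from a linear matching problem.

Our test is the likelihood ratio test, and we make no claim about its running time. We have also not shown that the GW distance itself, used as a test statistic, attains the threshold. Other natural questions are the width of the critical window and the case of clouds in spaces of different dimensions.

\appendix

\section{Proofs of Main Results}

\subsection{Proof of Proposition \ref{prop:smooth}}\label{app:smooth}
We use the reverse hypercontractive inequality \cite{Bor82}. Suppose that $(U_j,V_j)$ are independent pairs of standard Gaussians with correlations in $[0,r]$. If $f\ge0$, $p'<p<1$, and $r^2\le(1-p)/(1-p')$, then $\|\EE[f(V)\mid U]\|_{p'}\ge\|f(V)\|_p$.

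Let $P$ and $P'$ denote $P_{\id,I}$ at correlations $\rho$ and $\rho'$, and put $\theta=\rho/\rho'$. If $U\sim P'$ and $N\sim P_0$ are independent, then $V=\sqrt\theta\,U+\sqrt{1-\theta}\,N$ has law $P$. The coordinates $(X_{ij}\pm Y_{ij})/\sqrt2$ are independent under both laws. In these coordinates, the squared correlations between $U$ and $V$ are
\[
1-\frac{1-\theta}{1\pm\rho}\le1-2c\le\frac{1-c}{1+c}.
\]
For an event $E$, set $f(u)=\mathbb P(\sqrt\theta\,u+\sqrt{1-\theta}\,N\in E)$. Taking $p=c$ and $p'=-c$ gives the first of the relations
\begin{equation}\label{eq:rhc}
\EE_{P'}[f^{-c}]\le1/P(E),\qquad\EE_0[f]=P_0(E).
\end{equation}
The second holds because the noise preserves $P_0$. Note that $f$ inherits any invariance of $E$ under permutations, rotations, or translations.

For part (1), take $E=\{\log L^\circ>u\}$ with $L^\circ$ computed at $\rho$, so that $P_0(E)\le e^{-u}$. Let $\nu$ be the minimum of the laws of the centered data under $H_0$ and under $H_1$ at $\rho'$. Its mass is $\delta=1-\sT^\circ(\rho')$. By invariance, H\"older's inequality, and \eqref{eq:rhc},
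\[
\delta\le\Big(\int f\,d\nu\Big)^{\frac c{1+c}}\Big(\int f^{-c}d\nu\Big)^{\frac1{1+c}}\le e^{-\frac{cu}{1+c}}P(E)^{-\frac1{1+c}}.
\]
Thus $P(\log L^\circ>u)\le\min\{1,\delta^{-2}e^{-cu}\}$. Integrating over $u>0$ yields $\sK^\circ(\rho)\le(1+2\log(1/\delta))/c$, which is the claim.

For part (2), use only the first $m$ pairs and take $E=\{\log L_{[m]}>\sI_m(\rho')+u\}$. Since $f$ is rotation invariant, the Donsker-Varadhan inequality, Jensen's inequality, and \eqref{eq:rhc} give
\[
\sI_m(\rho')\ge\EE_{P'}[\log f]-\log\EE_0[f]\ge c^{-1}\log P(E)+\sI_m(\rho')+u.\qed
\]

\subsection{Lemmas common to both regimes}

\begin{lemma}[Size of the threshold]\label{lem:size}
Under \textup{(L)}, $\lambda_*\asymp\log d$, and $\lambda_*\sim\log n$ if $b=1/2$. For each sufficiently small $\varepsilon>0$ there is $\eta>0$ such that, for large $n$,
\[
\Psi((1-\varepsilon)\lambda_*)\le(2-\eta)\log d .
\]
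If $b<1/2$, then also $(1+\varepsilon)\lambda_*\le\log n$ and $\Psi((1+\varepsilon)\lambda_*)\ge(2+\eta)\log d$.

Under \textup{(H)}, $\rho_*^4\asymp\log n/n$. Moreover, $d^2J(\alpha n\rho_*^2/d)$ is at most $\alpha n\log n$ for $\alpha\le1$, and at least $\alpha n\log n$ for $\alpha\ge1$.

In both regimes, $\rho_*\to0$ and $\rho_*^4\min\{d,n\rho_*^4\}\to0$.
\end{lemma}
\begin{proof}
Assume (L). If $b=0$, then $\lambda_*=\log d$ and $\Psi(\lambda)=2\lambda$ in the relevant range. If $b>0$, note that $a\mapsto\Psi(a\log n)/\log n$ does not depend on $n$, and is a continuous increasing bijection of $(0,1]$. The ratio $\lambda_*/\log n$ converges to the preimage of $2b$. When $d>n^{1/2}$, this uses $J(t)\sim t/2$ at infinity. The claims follow, and $d\rho_*^4=4\lambda_*^2/d\to0$.

Assume (H). Then $s_*=n\rho_*^2/d$ satisfies $d^2J(s_*)=n\log n$ and is bounded. Hence $n^2\rho_*^4=d^2s_*^2\asymp n\log n$, and $n\rho_*^8\to0$. The remaining inequalities hold because $J$ is convex and $J(0)=0$.
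\end{proof}

\begin{lemma}[Freezing one unknown]\label{lem:freeze}
For $r\in(0,1)$, let $P_r$ be the law of $(X,Y)$ under $H_1$ conditioned on $\|Q-I\|_\op\le r$. Then
\[
\sK^\circ\ge\KL(P_r\|P_0)-d^2\log(3/r)-d\tau/2\qquad\text{and}\qquad\sK^\circ\ge\sI_{n-1}-\log n!\,.
\]
\end{lemma}
\begin{proof}
By a volume argument, $O(d)$ is covered by $(3/r)^{d^2}$ operator norm balls of radius $r$ centered in $O(d)$. Thus $L\ge(r/3)^{d^2}dP_r/dP_0$. As $L$ has the same law under $P_r$ and $P_1$, we get $\sK\ge\KL(P_r\|P_0)-d^2\log(3/r)$.

Under each $P_{\pi,Q}$ and under $P_0$, the two sample means are independent of the centered data. Under $P_{\pi,Q}$ they form, after scaling, one $\rho$-correlated pair, whose divergence from independence is $d\tau/2$. The chain rule and convexity give $\sK\le\sK^\circ+d\tau/2$, which proves the first bound.

For the second, $L^\circ$ is at least $1/n!$ times the likelihood ratio of the centered data given $\pi=\id$. In an orthonormal basis of the vectors in $\RR^n$ with zero sum, those data are $n-1$ labelled pairs. Take logarithms and expectations.
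\end{proof}

Let $N_j=N_j(\pi)$ be the number of $j$-cycles of $\pi$. For $R\in O(d)$, put
\[
a_j(R)=\det(I-\rho^{2j}R^j)^{-1},\qquad h_\pi(R)=\sum_{j\ge2}N_j\log a_j(R).
\]

\begin{lemma}[Cycles and Haar averages]\label{lem:cycles}
\leavevmode
\begin{enumerate}
\item $\EE_0[L_{\id,I}L_{\pi,R}]=\prod_ja_j(R)^{N_j}$, and $a_j(R)\le(1-\rho^{2j})^{-d}$.
\item If all $z_j\ge1$, then $\frac1{n!}\sum_\pi\prod_jz_j^{N_j}\le\exp\big(\sum_j(z_j-1)/j\big)$.
\item Let $d\ge3$ and $h(R)=\sum_lc_l\tr R^l$, with $c_l\ge0$ and \emph{weight} $w=\sum_llc_l$. Then
\[
\log\int e^{h(R)}dR\le Cw\big(1+\min\{w,d\}\big)
\]
for an absolute constant $C$. If $\rho^2\le1/2$, then $\log a_j$ has weight at most $2j\rho^{2j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The expectation factors over the cycles of $\pi$. The Mehler kernel $\ell_R$ acts on Hermite polynomials of degree $l$ as the $l$-th symmetric power of $\rho R$, up to transposition. A $j$-cycle therefore contributes $\sum_{l\ge0}\tr\mathrm{Sym}^l(\rho^{2j}R^j)=a_j(R)$. The upper bound holds since the eigenvalues of $R$ have modulus one.

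(2) Expand $z_j^{N_j}=\sum_{i}\binom{N_j}{i}(z_j-1)^i$. The average of $\prod_j\binom{N_j}{i_j}$ equals $\prod_j(j^{i_j}i_j!)^{-1}$ if $\sum_jji_j\le n$, and is zero otherwise.

(3) The bound $h\le dw$ is immediate. For the other bound, we use two facts about each of the two components of $O(d)$ \cite[Chapters 3 and 5]{Mec19}. First, the eigenangles have intensity $\frac1{2\pi}\big(d-1\pm\frac{\sin((d-1)\theta)}{\sin\theta}\big)$ on the circle, plus at most two fixed eigenvalues. Hence the mean of $\tr R^l$ is bounded by an absolute constant. Second, a logarithmic Sobolev inequality holds with constant $4/(d-2)$ for the Frobenius norm. Hence $\log\EE e^{h-\EE h}\le2\,\mathrm{Lip}(h)^2/(d-2)$. Since $\mathrm{Lip}(h)\le w\sqrt d$, we obtain $\log\int e^h\le C(w+w^2)$.

Finally, $\log a_j(R)=\sum_{l\ge1}\rho^{2jl}\tr R^{jl}/l$ has weight $j\rho^{2j}/(1-\rho^{2j})$.
\end{proof}

We now set up the truncated second moment. Fix a cutoff $k_0$. For $|S|=k>k_0$, let $\mathcal E_S$ be an event of the form $\{L_{S,Q}\le b_k\}$, or of the form $\{L_S\le b_k\}$, with the same form for all $S$. For $|S|\le k_0$, let $\mathcal E_S$ be the whole space. If $\pi$ has fixed point set $S$, define
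\begin{equation}\label{eq:V}
V(\pi)=\int\EE_0\big[\mathbf 1_{\mathcal E_S}L_{S,I}L_{S,R}\big]\,e^{h_\pi(R)}\,dR,
\end{equation}
where $\mathcal E_S$ is taken at $Q=I$.

\begin{lemma}[Truncated second moment]\label{lem:second}
There is an absolute constant $c_0>0$ for which the following holds. Let Assumption~\ref{assn} hold, let $\rho\le\rho_*$, and suppose that $k\rho^4\le\max\{1,c_0\log k\}$ for $1\le k\le k_0$. If
\[
\text{\textup{(a)}}\ \ \sum_SP_{\id,I}(\mathcal E_S^c)\to0\qquad\text{and}\qquad\text{\textup{(b)}}\ \ \frac1{n!}\sum_{\pi:\,N_1>k_0}V(\pi)\to0,
\]
then $\sT(\rho)\to0$.
\end{lemma}
\begin{proof}
Let $\mathcal E(\pi,Q)$ be the event that $Q$ and the pairs $(X_i,Y_{\pi(i)})$ satisfy all the constraints $\mathcal E_S$. Set $\tilde L=\frac1{n!}\sum_\pi\int L_{\pi,Q}\mathbf 1_{\mathcal E(\pi,Q)}\,dQ\le L$. By (a), $\EE_0\tilde L\to1$. Since $\sT=\EE_0(1-L)_+\le\EE_0|1-\tilde L|$, it suffices to show that $\limsup\EE_0\tilde L^2\le1$.

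Expand the square. By relabelling and rotating $Y$, we may take the first copy of $(\pi,Q)$ to be $(\id,I)$. Call the second copy $(\pi,R)$. Discard every constraint except $\mathcal E_S$ for the first copy, where $S$ is the fixed point set of $\pi$. The variables indexed by $S$ are independent of the others, so Lemma~\ref{lem:cycles}(1) gives $\EE_0\tilde L^2\le\frac1{n!}\sum_\pi V(\pi)$. By (b), it remains to treat $N_1=k\le k_0$, where $V(\pi)=\int a_1^ke^{h_\pi}dR$.

The weight of $h_\pi$ is at most $2\sum_{j\ge2}j\rho^{2j}N_j\le2n\rho^4$. The Cauchy-Schwarz inequality and Lemma~\ref{lem:cycles}(3) give, with an absolute constant $C_1$,
\[
V(\pi)\le g(k)\prod_{j\ge2}z_j^{N_j},\qquad g(k)=e^{C_1(k\rho^2+k^2\rho^4)},\qquad\log z_j=C_1\big(1+\min\{n\rho^4,d\}\big)j\rho^{2j}.
\]
By Lemma~\ref{lem:size}, $\sum_{j\ge2}(z_j^2-1)/j\to0$. A uniform permutation has $k$ fixed points with probability at most $1/k!$. Applying Cauchy-Schwarz over $\pi$, and then Lemma~\ref{lem:cycles}(2),
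\[
\Big(\frac1{n!}\sum_{\pi:\,N_1\le k_0}V(\pi)\Big)^2\le(1+o(1))\Big(1+\sum_{1\le k\le k_0}\frac{g(k)^2-1}{k!}\Big).
\]
With $c_0=1/(4C_1)$, we have $g(k)^2\le e^{4C_1k}k^{k/2}$ for $k\le k_0$. Also $g(k)\to1$ for each fixed $k$. The last sum therefore tends to $0$ by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:low}}\label{app:low}

\begin{lemma}\label{lem:binomial}
If $0<p<p_1\le1$ and $\Delta=p_1-p$, then
\[
\KL\big(\mathrm{Bin}(n-1,p)*\mathrm{Ber}(p_1)\,\big\|\,\mathrm{Bin}(n,p)\big)\ge\frac{\Delta^2}{4(np+\Delta)}.
\]
\end{lemma}
\begin{proof}
Let $D\sim\mathrm{Bin}(n,p)$ and $v=np(1-p)$. The likelihood ratio is $1+W$, where $W=\Delta(D-np)/v$. Since $(1+W)\log(1+W)-W\ge W^2/(2+2|W|)$, the Cauchy-Schwarz inequality bounds the divergence below by
\[
\frac{(\EE W^2)^2}{2(\EE W^2+\EE|W|^3)}\ge\frac{\EE W^2}{2\big(1+\sqrt{\EE W^4/\EE W^2}\big)}.
\]
Here $\EE W^2=\Delta^2/v$ and $\EE(D-np)^4\le v+3v^2$. Hence the square root is at most $\Delta/v+\sqrt3\,\Delta/\sqrt v$. As $\Delta/\sqrt v\le\sqrt{\Delta/v}\le(1+\Delta/v)/2$, the denominator is at most $4(1+\Delta/v)$.
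\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}(1)]
First let $b<1/2$. Fix $r$ with $(1-r)^4(1+\varepsilon)=1+\varepsilon/2$, and set
\[
\lambda_1=(1+\varepsilon/2)\lambda_*,\qquad\mu=\sqrt{2\lambda_1}=(1-r)^2\rho\sqrt d,\qquad u=\min\{3\lambda_1,\log n\}.
\]
Let $a=(u+\lambda_1)/\mu$ and $v=(a-\mu)^2/2=(u-\lambda_1)^2/(4\lambda_1)$. Then
\[
\mu\le a\le2\mu,\qquad a^2/2=u+v,\qquad u-v=\Psi(\lambda_1).
\]

The matrix $X$ has the same law under $P_r$ and $P_0$. Under $P_0$, the $Y_j$ are independent of each other and of $X$. Hence $\KL(P_r\|P_0)$ is at least $n$ times the divergence between the two laws of $(X,Y_1)$. We bound the latter through the statistic
\[
D=\#\{i:\langle X_i,Y_1\rangle\ge a\|Y_1\|\}.
\]
Let $\bar\Phi$ be the standard Gaussian tail function. Under $P_0$, we have $D\sim\mathrm{Bin}(n,p)$ with $p=\bar\Phi(a)\le e^{-u-v}$. Under $P_r$, we have $D\sim\mathrm{Bin}(n-1,p)*\mathrm{Ber}(p_1)$, where $p_1$ is the probability that the true partner of $Y_1$ is counted.

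Given $(Q,Y_1)$, the partner has law $N(\rho Q^\top Y_1,\sigma^2I)$. The mean of its component along $Y_1$ is at least $\rho(1-r)\|Y_1\|$. This is at least $\mu$ on the event $\|Y_1\|\ge(1-r)\sqrt d$, whose probability exceeds $1/2$ for large $d$. Since $\sigma\to1$ and $\mu^2\asymp\log d$,
\[
p_1\ge\tfrac12\bar\Phi\big((a-\mu)/\sigma\big)=e^{-v-o(\log d)}.
\]
As $u\ge\lambda_1\gtrsim\log d$, we have $p_1-p\ge p_1/2$ for large $n$. Lemma~\ref{lem:binomial}, the bound $u\le\log n$, and Lemma~\ref{lem:size} now give
\[
\KL(P_r\|P_0)\ge\tfrac1{32}\min\{p_1^2/p,\ np_1\}\ge e^{u-v-o(\log d)}\ge d^{2+\eta-o(1)}.
\]
By the first bound in Lemma~\ref{lem:freeze}, $\sK^\circ\to\infty$.

Now let $b=1/2$. For $m$ labelled pairs, the Gaussian maximum entropy bound and concavity of $\log\det$ give
\[
I(Q;Y\mid X)\le\frac d2\,\EE\log\det\Big(I+\frac\gamma dX^\top X\Big)\le\frac{d^2}2\log\Big(1+\frac{\gamma m}d\Big).
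\]
Here $\gamma n/d\asymp n\log n/d^2\to\infty$, so the right side is $o(n\log n)$. By \eqref{eq:Im} and Lemma~\ref{lem:size}, $\sI_{n-1}\ge(1+\varepsilon-o(1))\,n\log n$. The second bound in Lemma~\ref{lem:freeze} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}(2)]
Let $t\in[0,1]$ attain the minimum in \eqref{eq:Psi}, and put $K=n^{1-t}e^{\psi(t)}$. By \eqref{eq:psi}, $\psi(t)=\lambda(t+t^2)+O(d\rho^4)$. Lemma~\ref{lem:size} thus gives $K\le d^{2-\eta+o(1)}$. We apply Lemma~\ref{lem:second} with
\[
k_0=\rho^{-4}=d^{2-o(1)},\qquad\mathcal E_S=\{L_{S,Q}\le n^{|S|}\}.
\]
Note that $k_0\to\infty$ and $K/k_0\to0$, so that $\sum_{k>k_0}(eK/k)^k\to0$.

For (a), Markov's inequality gives
\[
\sum_{|S|=k}P_{\id,I}(\mathcal E_S^c)\le\binom nkn^{-tk}e^{k\psi(t)}\le(eK/k)^k .
\]
For (b), let $|S|=k>k_0$. On $\mathcal E_S$ we have $L_{S,I}\le n^{(1-t)k}L_{S,I}^t$. By H\"older's inequality, for every $R$,
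\[
\EE_0\big[\mathbf 1_{\mathcal E_S}L_{S,I}L_{S,R}\big]\le n^{(1-t)k}\,\EE_0\big[L_{S,I}^tL_{S,R}\big]\le n^{(1-t)k}e^{k\psi(t)}=K^k .
\]
Also $e^{h_\pi}\le\prod_{j\ge2}\exp(2d\rho^{2j}N_j)$, and $d\rho^4\to0$. Sum over $S$, and apply Lemma~\ref{lem:cycles}(2) to the permutations of the other $n-k$ indices. For large $n$,
\[
\frac1{n!}\sum_{\pi:\,N_1=k}V(\pi)\le\frac{2K^k}{k!}\le2(eK/k)^k .
\]
Both conditions of Lemma~\ref{lem:second} follow.
\end{proof}

\subsection{Proof of Proposition \ref{prop:labelled}}\label{app:labelled}
We repeatedly use the following consequence of joint convexity. For a standard Gaussian vector $z$ independent of $\xi$ and $\xi'$,
\begin{equation}\label{eq:W2}
\KL\big(\law(\xi+z)\,\|\,\law(\xi'+z)\big)\le\tfrac12\mathsf W_2^2\big(\law(\xi),\law(\xi')\big).
\end{equation}
Write $\varphi(x)=x-\log(1+x)$, so that $\KL(N(0,1+x)\|N(0,1))=\varphi(x)/2$.

\begin{lemma}[Gaussian auxiliary matrix]\label{lem:gaussian}
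Let $d\ge3$, and let $e_1,\dots,e_r$ be the first $r$ rows of a Haar orthogonal matrix. Put $y_i=\sqrt{dv_i}\,e_i+z_i$, where $0\le v_i\le v\le1$ and the $z_i\sim N(0,I_d)$ are independent of each other and of the $e_i$. With $\Gamma_i=N(0,(1+v_i)I_d)$,
\[
\KL\big(\law(y_1,\dots,y_r)\,\|\,\Gamma_1\otimes\dots\otimes\Gamma_r\big)\le C\big(rv+r^2v^{5/2}\big).
\]
\end{lemma}
\begin{proof}
The divergence equals $\sum_i\KL(\law(y_i)\|\Gamma_i)+\sum_iI(y_i;y_{<i})$. For $g\sim N(0,I_k)$, we have $\EE(\|g\|-\sqrt k)^2\le\EE(\|g\|^2-k)^2/k=2$. Coupling $e_i=g/\|g\|$ in \eqref{eq:W2} shows that each term of the first sum is at most $v$.

Haar measure on $SO(d)$ satisfies the transport inequality $\mathsf W_2^2\le(C/d)\KL$, by the logarithmic Sobolev inequality quoted above and \cite{OV00}. So does the law of $e_{<i}$, which is its image under a $1$-Lipschitz map. Given $e_{<i}$, the vectors $y_{<i}$ and $y_i$ are independent. Thus \eqref{eq:W2} gives
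\begin{equation}\label{eq:sdpi}
I(y_i;y_{<i})\le\frac{dv}2\,\EE\,\mathsf W_2^2\big(\law(e_{<i}\mid y_i),\law(e_{<i})\big)\le Cv\,I(y_i;e_{<i}).
\end{equation}

We bound $I(y_i;e_{<i})$ in two ways. First, it is at most $I(y_i;e_i)\le dv$. Second, it is at most $\EE\,\KL(\law(y_i\mid e_{<i})\|\Gamma_i)$. Given $e_{<i}$, the vector $e_i$ is uniform on the unit sphere of a subspace of dimension $d'=d-i+1$. Let $\Gamma'$ be the centered Gaussian with variance $1+v_id/d'$ on this subspace and variance $1$ on its complement. It has the same second moments as $\law(y_i\mid e_{<i})$, so
\[
\KL(\law(y_i\mid e_{<i})\|\Gamma_i)=\KL(\law(y_i\mid e_{<i})\|\Gamma')+\KL(\Gamma'\|\Gamma_i).
\]
The first term is at most $vd/d'$, by the same coupling in dimension $d'$. Since $\varphi(x)\le x^2$ for $x\ge-1/2$, the second term is
\[
\frac{i-1}2\,\varphi\Big(\frac{-v_i}{1+v_i}\Big)+\frac{d'}2\,\varphi\Big(\frac{v_i(i-1)}{d'(1+v_i)}\Big)\le\frac{rv^2d}{d'} .
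\]
Hence $I(y_i;e_{<i})\le\min\{dv,\ (v+rv^2)d/d'\}$.

If $r\le d/2$, these bounds sum to at most $2(rv+r^2v^2)$. If $r>d/2$, we bound the minimum by the geometric mean. The sum is then at most $2d^{3/2}v\sqrt{1+rv}\le C(r^{3/2}v+r^2v^{3/2})$. Insert these estimates in \eqref{eq:sdpi} and use $2r^{3/2}v^2\le rv+r^2v^3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:labelled}]
Let $X$ and $Y$ have $m$ rows, and let $\pi=\id$. Recall that $n^2\rho^4\asymp n\log n$.

\emph{Case $\kappa<\infty$.} Here $d\asymp\sqrt{n\log n}$ and $n\rho^2/d\asymp1$. Since $\sI_m$ is monotone in $m$ and $J$ is Lipschitz, it suffices to treat $m=\lfloor\alpha n\rfloor$ for fixed $\alpha\in(0,1]$. Given $X$, the matrix
\[
\sigma^{-1}(X^\top X)^{-1/2}X^\top Y=(\gamma X^\top X)^{1/2}Q^\top+G
\]
is sufficient for $Q$, and $G$ is standard Gaussian. The information in such an observation is monotone in $\gamma X^\top X$ for the positive semidefinite order, since one can multiply by a contraction and add noise.

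Fix $\eta>0$. As $d=o(n)$, all eigenvalues of $X^\top X$ lie in $[(1-\eta)m,(1+\eta)m]$ outside an event of probability exponentially small in $n$. That event contributes $o(1)$, because the information given $X$ is at most $\gamma\|X\|_\F^2/2$. Applying Proposition~\ref{prop:denoise} and letting $\eta\to0$, we get
\[
I(Q;Y\mid X)=d^2\big(t/2-J(t)+o(1)\big),\qquad t=m\rho^2/d .
\]
Also $md\tau/2=d^2t/2+O(nd\rho^4)$, and $nd\rho^4=o(n\log n)$. The claim follows from \eqref{eq:Im}.

\emph{Case $\kappa=\infty$.} Now $n\rho^2/d\to0$, so we must show that $\sI_m=m^2\rho^4/4+o(n\log n)$. Let $H_X$ be the law of $Y$ given $X$. Let $\Gamma_X$ be the law obtained by replacing $Q$ with $G/\sqrt d$. Under $\Gamma_X$, the columns of $Y$ are independent with law $N(0,I+\rho^2B)$, where $B=XX^\top/d-I$. The two laws have the same second moments, so
\begin{equation}\label{eq:split}
\sI_m=\EE\,\KL(H_X\|\Gamma_X)+\frac d2\,\EE\tr\varphi(\rho^2B).
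\end{equation}

The matrix $dB$ is a sum of $d$ independent copies of $xx^\top-I$, with $x\sim N(0,I_m)$. Hence $\EE\tr B^2=m(m+1)/d$ and $\EE\tr B^3\le\EE\|x\|^6/d^2\le15m^3/d^2$. For $x\ge-\rho^2$, we have $x^2/2-x^3/3\le\varphi(x)\le x^2/(2\sigma^2)$. The second term in \eqref{eq:split} thus lies between
\[
\frac{m^2\rho^4}4-\frac{5m^3\rho^6}{2d}\qquad\text{and}\qquad\frac{m(m+1)\rho^4}{4\sigma^2}.
\]
Both bounds equal $m^2\rho^4/4+o(n\log n)$.

For the first term, express $Y/\sigma$ in the basis of left singular vectors of $X$. Its first $r=\min\{m,d\}$ rows have the form in Lemma~\ref{lem:gaussian}, with $dv_i/\gamma$ the squared singular values of $X$. The other rows are pure noise under both laws. With probability at least $1-e^{-\max\{n,d\}/2}$, we have $\|X\|_\op^2\le9\max\{n,d\}$. On this event we may take $v=9\gamma\max\{n,d\}/d$, so that $v\to0$ and $rv\le9\gamma n$. The lemma gives
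\[
\KL(H_X\|\Gamma_X)\le C\big(\gamma n+\gamma^2n^2\sqrt v\big)=o(n\log n).
\]
Off this event, \eqref{eq:W2} gives $\KL(H_X\|\Gamma_X)\le\gamma\|X\|_\F^2$, which contributes $o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:high}}\label{app:high}
For part (1), Proposition~\ref{prop:labelled} and Lemma~\ref{lem:size} give $\sI_{n-1}\ge(1+\varepsilon-o(1))\,n\log n$. Apply the second bound in Lemma~\ref{lem:freeze}.

For part (2), we use Lemma~\ref{lem:second} with
\[
k_0=\delta n,\qquad\mathcal E_S=\{L_S\le n^{(1-\varepsilon/2)|S|}\}.
\]
Since $\rho^4\le C\log n/n$ and $k/\log k$ is increasing for $k\ge3$, we have $k\rho^4\le2C\delta\log k$ for $3\le k\le\delta n$. The cutoff is therefore admissible for a small fixed $\delta>0$.

For (a), let $\rho'^2=(1-3\varepsilon/4)\rho_*^2$. By Proposition~\ref{prop:labelled} and Lemma~\ref{lem:size},
\[
\sI_k(\rho')\le(1-3\varepsilon/4)\,k\log n+o(n\log n).
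\]
Proposition~\ref{prop:smooth}(2) then gives $P_{\id,I}(\mathcal E_S^c)\le\exp(-c\,\varepsilon\delta\,n\log n/8)$ for $|S|>\delta n$ and large $n$, with $c>0$ fixed. There are at most $2^n$ such sets.

For (b), let $\pi$ have fixed point set $S$ with $|S|=k>\delta n$. By \eqref{eq:V}, $V(\pi)=\int e^{h_\pi}d\nu$, where
\[
\nu(dR)=\EE_0\big[\mathbf 1_{\mathcal E_S}L_{S,I}L_{S,R}\big]\,dR\le a_1(R)^k\,dR .
\]
The total mass of $\nu$ is $\EE_{\id,I}[\mathbf 1_{\mathcal E_S}L_S]\le n^{(1-\varepsilon/2)k}$. H\"older's inequality with exponent $\rho^{-2}$ gives
\[
V(\pi)\le n^{(1-\varepsilon/2)k}\Big(\int\exp\big(k\log a_1+\rho^{-2}h_\pi\big)\,dR\Big)^{\rho^2}.
\]
The function in the exponent has weight at most $4n\rho^2$. By Lemma~\ref{lem:cycles}(3), the integral is $e^{O(n\log n)}$. Since $\rho\to0$, its $\rho^2$-th power is $e^{o(n\log n)}$. Therefore
\[
\frac1{n!}\sum_{\pi:\,N_1>\delta n}V(\pi)\le e^{o(n\log n)}\sum_{\delta n<k\le n}\frac{n^{(1-\varepsilon/2)k}}{k!}\le e^{-(\varepsilon\delta/2-o(1))\,n\log n}\to0.\qed
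\]

\section{Proof of Proposition \ref{prop:denoise}}\label{app:denoise}

Fix $t>0$. Let $W=\sqrt t\,Q+G/\sqrt d$, $M=\EE[Q\mid W]$, and $q_d(t)=\EE\|M\|_\F^2/d$. The I-MMSE formula \cite{GSV05} gives
\[
d^{-2}I(Q;W)=\frac12\int_0^t(1-q_d(s))\,ds .
\]
The function $q_d$ is nondecreasing. It is at most $1$, and comparison with the best linear estimator gives $q_d(t)\ge t/(1+t)$. All the claims therefore follow once we show that $q_d(t)\to q(t)$, and that $q(t)\le t/(1-t)$ for $t<1$.

\emph{Step 1: the spectrum.} Write $W=U\operatorname{diag}(w_i)V^\top$ with $w_1\ge\dots\ge w_d\ge0$, and put $\hat\mu=\frac1{2d}\sum_i(\delta_{w_i}+\delta_{-w_i})$. By \cite{DS07}, $\hat\mu$ converges weakly in probability to the law $\mu$ whose Cauchy transform $\mathcal C$ satisfies
\[
\mathcal C(z)=\frac{\omega}{\omega^2-t},\qquad\omega=z-\mathcal C(z).
\]
This is the free convolution of the semicircle law with $\frac12(\delta_{\sqrt t}+\delta_{-\sqrt t})$, and the equation is \eqref{eq:cubic} with $x=z$. By \cite{Bia97}, $\mu$ has compact support and a bounded density. The density is $\operatorname{Im}\omega_t/\pi$ on $\Omega_t$ and zero elsewhere, and $\omega_t$ is the boundary value of $\omega$. On $\Omega_t$, we thus have
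\[
\xi(x)\coloneqq2\,\mathrm{p.v.}\!\int\frac{\mu(dy)}{x-y}=2\big(x-\operatorname{Re}\omega_t(x)\big).
\]
The function $g(x)=(x-\xi(x))/\sqrt t$ is odd and bounded on $\Omega_t$, and $q(t)=\int g^2d\mu$.

\emph{Step 2: polynomial estimators.} For an odd polynomial $f$, set $F(W)=U\operatorname{diag}(f(w_i))V^\top$. Its divergence is \cite{CST13}
\[
\operatorname{div}F=\sum_if'(w_i)+\sum_{i\ne j}\frac{w_if(w_i)-w_jf(w_j)}{w_i^2-w_j^2}.
\]
All moments of $\|W\|_\op$ are bounded in $d$. Gaussian integration by parts therefore gives
\[
\frac{\sqrt t}d\,\EE\langle Q,F(W)\rangle=\frac1d\,\EE\langle W,F(W)\rangle-\frac1{d^2}\,\EE\operatorname{div}F\ \longrightarrow\ \int xf\,d\mu-\iint\frac{f(x)-f(y)}{x-y}\,d\mu\,d\mu .
\]
The limit equals $\int(x-\xi)f\,d\mu=\sqrt t\int gf\,d\mu$. The law of $\langle Q,F(W)\rangle$ given $Q$ does not depend on $Q$, and its variance is $O(1)$ by the Gaussian Poincar\'e inequality. Hence $\langle Q,F(W)\rangle/d\to\int gf\,d\mu$ in $L^2$. Conditioning on $W$, we obtain
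\begin{equation}\label{eq:weak}
\langle M,F(W)\rangle/d\to\int gf\,d\mu\quad\text{in }L^2 .
\end{equation}

\emph{Step 3: the posterior mean.} The matrix $M$ is a positive multiple of the gradient of $W\mapsto\log\int e^{d\sqrt t\langle R,W\rangle}dR$. This function is convex and invariant under left and right rotations. By \cite{Lew95}, $M=U\operatorname{diag}(m_i)V^\top$ with $m_1\ge\dots\ge m_d\ge0$. Also $m_1\le1$. The $w_i$ are almost surely distinct and positive, so $m_i=h_d(w_i)$ for some odd nondecreasing function $h_d:\RR\to[-1,1]$.

Every subsequence has a further subsequence along which, almost surely, $\hat\mu\to\mu$, the norm $\|W\|_\op$ stays bounded, and \eqref{eq:weak} holds for all odd monomials. Fix such a realization. Let $h$ be any pointwise subsequential limit of $h_d$, which exists by Helly's theorem. The $h_d$ are monotone and $\mu$ has no atoms, so
\[
\int h_df\,d\hat\mu\to\int hf\,d\mu\qquad\text{and}\qquad\int h_d^2\,d\hat\mu\to\int h^2\,d\mu
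\]
along that subsequence. By \eqref{eq:weak}, the odd function $h-g$ is orthogonal in $L^2(\mu)$ to all odd polynomials. Hence $h=g$ $\mu$-almost everywhere, and in particular $|g|\le1$. It follows that $\|M\|_\F^2/d=\int h_d^2\,d\hat\mu\to q(t)$ in probability. Bounded convergence gives $q_d(t)\to q(t)$.

\emph{Step 4: the upper bound.} The roots of \eqref{eq:cubic} sum to $x$, so for $x\in\Omega_t$ its real root is $x-2\operatorname{Re}\omega_t(x)=-\sqrt t\,g(x)$. Substituting this root yields
\[
(1-g^2)\big(\sqrt t\,x+tg\big)=g .
\]
As $|g|\le1$, we deduce $\sqrt t\,xg+tg^2\ge g^2$. Step 2 with $f(x)=x$ gives $\int xg\,d\mu=\sqrt t$, because $\EE\langle Q,W\rangle=d\sqrt t$. Integrating, we conclude that $t+tq(t)\ge q(t)$. \qed

\end{document}
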